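\documentclass[12pt,draftcls,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\h}{{\sf H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Am}{{\bf A}}\newcommand{\Cm}{{\bf C}}\newcommand{\Dm}{{\bf D}}
\newcommand{\Em}{{\bf E}}\newcommand{\Gm}{{\bf G}}\newcommand{\Hm}{{\bf H}}
\newcommand{\Id}{{\bf I}}\newcommand{\Jm}{{\bf J}}\newcommand{\Km}{{\bf K}}
\newcommand{\Qm}{{\bf Q}}\newcommand{\Rm}{{\bf R}}\newcommand{\Vm}{{\bf V}}
\newcommand{\Wm}{{\bf W}}\newcommand{\Sg}{{\bf\Sigma}}\newcommand{\Pm}{{\bf\Pi}}
\newcommand{\Ht}{\widetilde{\bf H}}\newcommand{\Hh}{\widehat{\bf H}}
\newcommand{\xv}{{\bf x}}\newcommand{\yv}{{\bf y}}\newcommand{\nv}{{\bf n}}
\newcommand{\sv}{{\bf s}}\newcommand{\ov}{{\bf o}}\newcommand{\uv}{{\bf u}}

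\title{Limited Feedback for the MIMO Broadcast Channel: The Required Number of Bits at High SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Precoding for the multiple antenna broadcast channel depends on channel knowledge that the receivers must quantize and feed back. With $M$ transmit antennas and $M/N$ users of $N$ antennas each, $N(M-N)\log_2P+O(1)$ bits per user are known to keep the rate loss bounded at SNR $P$. We determine the $O(1)$ term to within 1.5 bits under uniform power allocation. For every $M$, $N$ and prescribed loss in sum capacity, we give an explicit number of bits that is necessary at high SNR for all quantizers and all coding schemes, and we show that 1.5 more bits suffice. The same budget suffices for block diagonalization with a common layer. If only the total power is constrained, the formula needs a correction, which we find up to a constant that depends on the loss alone. Finally, we obtain the exact constant when many sub-channels are quantized jointly.
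\end{abstract}

\section{Introduction}

A transmitter with $M$ antennas can send $M$ simultaneous streams to separate receivers, provided that it knows their channels. Dirty paper coding (DPC) then achieves capacity \cite{WSS}, and Block Diagonalization (BD) \cite{SSH} stays within a constant of it \cite{LJ}. When the Channel State Information at the Transmitter (CSIT) comes from $B$ feedback bits per user, some interference remains and rate is lost. The design question is how large $B$ must be for a given loss.

Ravindran and Jindal \cite{RJ}, extending \cite{J}, bounded the loss of BD with random codebooks and deduced that $N(M-N)\log_2P+O(1)$ bits suffice. Vaze and Varanasi \cite{VV} obtained the same pre-log factor for DPC, with a converse for DPC with random codebooks and $N=1$. The feedback load has since been reduced by other quantization criteria \cite{Moon,Min} and, for two single-antenna users, by adding a common message \cite{HWC}. The converses known to us that apply to general codes \cite{CJS,DJ,DJ2} concern the multiplexing gain, and so do not identify the $O(1)$ term. This term matters, since a 3 dB change in SNR is worth $N(M-N)$ bits.

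We determine this term to within 1.5 bits for every array size and every loss, under uniform power allocation (Theorem \ref{thm:bits}). The converse covers arbitrary quantizers and nonlinear codes. We then treat the total power constraint (Theorem \ref{thm:tot}), and close the gap in the limit of many jointly quantized sub-channels (Theorem \ref{thm:wide}).

The schemes combine known ingredients, namely Marton coding \cite{Marton}, a common layer as in \cite{HWC}, and random codebooks. The main contribution is a converse that matches their constant. It borrows the device of a statistically equivalent receiver \cite{WSK}, the idea of an auxiliary receiver \cite{GN}, a Gaussian comparison for entropy of the kind studied in \cite{ZF,CC,AC}, and the volume argument of \cite{Muk,DLR}.

\section{System Model}

There are $K\ge2$ users with $N$ antennas each, and $M=KN$ transmit antennas. User $k$ receives
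\begin{equation}
\yv_k=\Hm_k^\h\xv+\nv_k,\qquad \nv_k\sim\CN(0,\Id_N).
\end{equation}
The matrix $\Hm=[\Hm_1\cdots\Hm_K]$ has i.i.d.\ $\CN(0,1)$ entries. It is constant over blocks of any fixed length and independent across blocks. We write $\Ht_k=\Hm_k(\Hm_k^\h\Hm_k)^{-1/2}$ for an orthonormal basis of the span of $\Hm_k$, and set
\[
m=M-N,\qquad T=Nm,\qquad p=P/M.
\]
Logarithms are natural and rates are in nats, but $B$ is in bits. For a matrix, $|\cdot|$ is the determinant and $\|\cdot\|$ the operator norm.

In each block, user $k$ sends an index $F_k\in\{1,\dots,2^B\}$ without error or delay. The index is an arbitrary function of the current $\Hm_k$, magnitudes included. The function may vary with the user, the block and any shared randomness. We allow $2^B$ to be any positive integer. Each receiver knows its own channel and all the indices, and hence the precoders. Codes may span many blocks.

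We consider two power constraints, both averaged over time and fading:
\begin{itemize}
\item \emph{Total power:} $\EE\|\xv\|^2\le P$.
\item \emph{Uniform power:} in addition, $\EE\|\Ht_k^\h\xv\|^2\le P/K$ for every $k$.
\end{itemize}
The second holds for spatially white inputs. It also holds for BD with equal stream powers and accurate feedback, which is the policy of \cite{RJ}.

With perfect CSIT, the sum capacity is $C_0+o(1)$ as $P\to\infty$, where
\begin{equation}
C_0=\EE\log|p\Hm^\h\Hm|.
\end{equation}
This holds under both constraints, since a white input attains it \cite{LJ}. The \emph{capacity loss per user} is $1/K$ times the difference between the sum capacities with perfect CSIT and with $B$ bits, the latter optimized over quantizers and codes. We denote it by $\Delta_{\rm unif}(P,B)$ or $\Delta_{\rm tot}(P,B)$. The least $B$ for which it is at most $\gamma$ is $B_{\rm unif}(P,\gamma)$ or $B_{\rm tot}(P,\gamma)$.

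\section{Background}

\subsection{Random Quantization Codebooks}\label{sec:rvq}

A random codebook $\mathcal C$ consists of $2^B$ independent isotropic $M\times N$ matrices $\Wm$ with orthonormal columns. Different users have independent codebooks. Let $\Wm^\perp$ be an orthonormal basis for the orthogonal complement of $\Wm$. The squared chordal distance from $\Hm_k$ to $\Wm$ is $d^2=\|\Ht_k^\h\Wm^\perp\|_F^2$.

Let $a_1,\dots,a_T$ list the numbers $i+j-1$ for $1\le i\le N$ and $1\le j\le m$. Let $\nu$ be Lebesgue measure on $\CC^{N\times m}$ multiplied by $\pi^{-T}\prod_ia_i$. The matrix $\Ht_k^\h\Wm^\perp$ can be taken to be an $N\times m$ corner of a Haar unitary matrix of order $N+m$. Such a corner is uniform on the unit ball of the operator norm \cite{Collins}. Its law is $\nu$ restricted to that ball, the normalization being fixed by the formula \cite{DLR}
\begin{equation}\label{ball}
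\Pr(d^2\le x)=C_{MN}x^T\quad(0\le x\le1),\qquad C_{MN}=\frac1{T!}\prod_ia_i.
\end{equation}

\subsection{Block Diagonalization}

If user $j$ reports $\Wm_j$, BD serves user $k$ through an orthonormal $M\times N$ precoder $\Vm_k$ with $\Wm_j^\h\Vm_k=0$ for $j\ne k$. Each stream has power $p$. Let $\Delta_{\rm BD}$ be the per-user loss relative to BD with perfect CSIT, averaged over codebooks. For chordal quantization, \cite[Theorem 1]{RJ} states that
\begin{equation}\label{old}
\Delta_{\rm BD}\le N\log\Big(1+\frac PND\Big),\qquad D=\EE\min_{\Wm\in\mathcal C}d^2.
\end{equation}
To add a \emph{common layer}, we reduce the stream powers to $\rho p$ and superimpose a codeword of covariance $(1-\rho)p\Id$, which every user decodes first.

\section{Analysis and Results}

We begin with two lemmas, then bound the loss, and finally solve for the number of bits.

\subsection{Preliminary Calculations}

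Define
\begin{equation}\label{V}
V(\lambda)=\int_{\xi_i\ge0,\ \sum\xi_i\le\lambda}\ \prod_{i=1}^Ta_ie^{a_i\xi_i}\,d\xi,
\qquad Z(s)=\prod_{i=1}^T\frac{a_i}{s-a_i},
\end{equation}
and let $r$ be the inverse function of $V$. The loss will be expressed through
\begin{equation}
\ell(v)=\int_0^1r(ue^v)\,du,\qquad
\Phi(v)=\min_{b\ge0}\Big[\ell(v-b)+\frac bM\Big].
\end{equation}
For $N=1$, we have simply $r(y)=\log(1+y^{1/T})$.

\begin{lemma}\label{lem:vol}
(a) $\nu\{\Em:\log|\Id+\Em\Em^\h|\le\lambda\}=V(\lambda)$, and $\int|\Id+\Em\Em^\h|^{-s}d\nu=Z(s)$ for $s>M-1$.

(b) $r(e^v)$ is convex in $v$, and $r(x^T)$ is concave in $x\ge0$.

(c) $\ell/(T+2M\ell)\le\ell'\le\ell/T$.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:vol}. \end{IEEEproof}

Thus $\Phi$ is convex and increases from $0$ to $\infty$. It equals $\ell$ until $\ell'$ reaches $1/M$, and is affine from there on. In particular,
\begin{equation}\label{slope}
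0<\Phi'\le\min(1/M,\ \Phi/T).
\end{equation}

The next lemma lets the converse treat arbitrary codes as if they were Gaussian. It is a tool in the line of \cite{ZF,CC,AC}, and we include a proof of the form needed.

\begin{lemma}\label{lem:gauss}
Let $\ov=\xv+\nv$, where $\xv$ has finite second moment and $\nv\sim\CN(0,\Sg_0)$ is independent of $\xv$, with $\Sg_0\succ0$. There is a matrix $\Cm\succeq\Sg_0$ such that
\[
h(\ov)=\log|\pi e\Cm|,\qquad h(\Dm\ov)\ge\log|\pi e\Dm\Cm\Dm^\h|
\]
for every $\Dm$ of full row rank.
\end{lemma}
\begin{IEEEproof} See Appendix \ref{app:gauss}. \end{IEEEproof}

\subsection{Throughput loss with quantized feedback}

In our schemes, each user reports the codeword that attains the minimum in
\begin{equation}\label{metric}
\Lambda(q)=\EE\min_{\Wm\in\mathcal C}\log\big|\Id+q\Hm_k^\h(\Id-\Wm\Wm^\h)\Hm_k\big|
\end{equation}
for a suitable $q$. The SNR and the feedback level enter the results only through
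\begin{equation}
v(P,B)=T\log p+m\,\EE\log|\Hm_k^\h\Hm_k|-B\log2.
\end{equation}
Here $\EE\log|\Hm_k^\h\Hm_k|=\sum_{i=m+1}^M\psi(i)$, where $\psi$ is the digamma function.

\begin{thm}\label{thm:loss}
Let $c=1.031$. If $P\to\infty$ and $v(P,B)\to v\in\mathbb R$, then
\begin{equation}\label{main}
\Phi(v)\le\liminf\Delta_{\rm unif}(P,B)\le\limsup\Delta_{\rm unif}(P,B)\le\Phi(v+c).
\end{equation}
BD with a common layer also achieves $\limsup\Delta_{\rm BD}\le\Phi(v+c)$. Without a common layer, BD with the rule (\ref{metric}) at $q=p$ satisfies, for all $P$ and $B$,
\begin{equation}\label{finite}
\Delta_{\rm BD}\le\Lambda(p)\le N\log\Big(1+\frac PND\Big).
\end{equation}
\end{thm}
\begin{IEEEproof} See Appendices \ref{app:ach} and \ref{app:conv}. \end{IEEEproof}

The lower bound holds even if all receivers know all channels and the transmitter sees all indices in advance.

\subsection{Necessary and sufficient feedback}

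For a target loss $\gamma>0$, define
\begin{equation}
B^*(P,\gamma)=N(M-N)\log_2\frac PM+\frac1{\log2}\Big[m\sum_{i=m+1}^M\psi(i)-\Phi^{-1}(\gamma)\Big].
\end{equation}

\begin{thm}\label{thm:bits}
For all $K\ge2$, $N\ge1$ and $\gamma>0$, and all sufficiently large $P$,
\[
B^*(P,\gamma)-o(1)\le B_{\rm unif}(P,\gamma)\le B^*(P,\gamma)+1.5.
\]
The same $B^*+1.5$ bits give $\Delta_{\rm BD}\le\gamma$ for BD with a common layer.
\end{thm}
\begin{IEEEproof}
With $2^B=\lfloor2^{B^*+\delta}\rfloor$ we have $v(P,B)\to\Phi^{-1}(\gamma)-\delta\log2$. For $\delta=1.5$ the upper bound in Theorem \ref{thm:loss} is below $\gamma$, because $c<1.5\log2$. For each $\delta<0$ the lower bound exceeds $\gamma$, and the capacity loss is nonincreasing in $B$.
\end{IEEEproof}

\subsection{Total power constraint}

Without uniform power, the transmitter can shift power toward the reported subspaces. Less power is then left in the directions that cause interference.

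\begin{thm}\label{thm:tot}
For every $\gamma>0$ and all sufficiently large $P$,
\begin{equation}\label{tot1}
-N^2\log_2\min(K,9)-o(1)\le B_{\rm tot}-B^*\le1.5.
\end{equation}
If $\gamma\le N/8$, then also
\begin{equation}\label{tot2}
-\frac{4\gamma^2}{K\log2}-o(1)\le B_{\rm tot}-B^*+\frac{N\gamma}{2K\log2}\le1.5+\frac{4\gamma^2}{K\log2}.
\end{equation}
\end{thm}
\begin{IEEEproof} See Appendix \ref{app:tot}. \end{IEEEproof}

Using (\ref{tot1}) when $N<8\gamma$, we obtain for every $\gamma$, at high SNR,
\[
B_{\rm tot}=B^*-\frac{N\gamma}{2K\log2}+O(1+\gamma^2),
\]
with an absolute implied constant. The correction is unbounded in $N$, so Theorem \ref{thm:bits} would be false without its power assumption.

\subsection{Joint quantization of sub-channels}

Suppose that each block consists of $J$ independently faded sub-channels of equal length. Each user describes all $J$ matrices by one index with $2^{JB}$ values, and rates and powers are averaged over the sub-channels. Let $B^{(J)}_{\rm unif}$ be the least $B$ for loss $\gamma$. Define $B^\circ$ as $B^*$, but with $\Phi^{-1}(\gamma)$ replaced by
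\begin{equation}\label{vo}
v^\circ(\gamma)=\min_{s\ge M}\,[s\gamma+\log Z(s)].
\end{equation}

\begin{thm}\label{thm:wide}
For every $\gamma>0$,
\[
\lim_{J\to\infty}\ \limsup_{P\to\infty}\ \big|B^{(J)}_{\rm unif}(P,\gamma)-B^\circ(P,\gamma)\big|=0.
\]
\end{thm}
\begin{IEEEproof} See Appendix \ref{app:wide}. \end{IEEEproof}

\section{Performance Comparison}

The sufficient number of bits derived from (\ref{old}) in \cite[Theorem 2]{RJ} is
\[
T\log_2P-T\log_2\big(N(e^{\gamma/N}-1)\big)+T\log_2\Gamma(1+1/T)-\log_2C_{MN}.
\]
For large $\gamma$, this falls by $M-N$ bits for each further bit of permitted loss. In contrast, $B^*$ falls by at least $M$ bits, so the saving grows without bound.

Table \ref{tab} gives rounded values for $\gamma=N\log2$ (3 dB) and $\gamma=2N\log2$ (6 dB). They are computed from $V(\lambda)=e^\lambda-1$ for $(M,N)=(2,1)$, and from $V'(\lambda)=12e^{2\lambda}(\sinh\lambda-\lambda)$ for $(M,N)=(4,2)$. The necessary column refers to the capacity loss, the last column to the BD loss, and the sufficient column to both.

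\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c}
$(M,N)$&SNR gap&Necessary&Sufficient&Sufficient in \cite{RJ}\\\hline
$(2,1)$&3 dB&$-1.5$&$0.0$&$0.0$\\
$(2,1)$&6 dB&$-3.5$&$-2.0$&$-1.6$\\
$(4,2)$&3 dB&$-7.4$&$-5.9$&$-3.6$\\
$(4,2)$&6 dB&$-15.7$&$-14.2$&$-9.9$
\end{tabular}
\caption{$B-N(M-N)\log_2P$ at high SNR, with uniform power}\label{tab}
\end{table}

\section{Conclusion}

Under uniform power at high SNR, random subspace codebooks with DPC and a common layer are within 1.5 feedback bits of the best possible quantizer and code. The gap per sub-channel vanishes under joint quantization of many sub-channels. We have not determined the exact constant for a single sub-channel, and under the total power constraint our gap depends on the target loss. Variable-length feedback and feedback of past channels or outputs lie outside the model studied here.

\appendices

\section{Proof of Lemma \ref{lem:vol}}\label{app:vol}

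(a) Let ${\bf e}$ be the last row of $\Em$ and $\Em_1$ the remaining rows. Then
\[
|\Id+\Em\Em^\h|=|\Id+\Em_1^\h\Em_1|\,\big(1+{\bf e}(\Id+\Em_1^\h\Em_1)^{-1}{\bf e}^\h\big).
\]
Integrating the $(-s)$th power over ${\bf e}$ gives $\pi^m|\Id+\Em_1\Em_1^\h|^{-(s-1)}/\prod_{j=1}^m(s-j)$. Induction on the number of rows gives $Z(s)$. Since also $\int e^{-s\lambda}dV(\lambda)=Z(s)$, uniqueness of Laplace transforms gives the volume formula.

(b) By Pr\'ekopa's theorem on marginals of log-concave functions, $\log V$ is concave. Its inverse $r(e^v)$ is therefore convex. Rescaling (\ref{V}) gives
\begin{equation}\label{simplex}
V(\lambda)=C_{MN}\lambda^T\,\EE e^{\lambda\sum a_i\xi_i},
\end{equation}
where $\xi$ is uniform on $\{\xi_i\ge0,\ \sum\xi_i\le1\}$. Thus $V^{1/T}$ is a product of two nonnegative increasing convex functions. It is convex, and its inverse $r(x^T)$ is concave.

(c) Since $0\le\sum a_i\xi_i\le M$, (\ref{simplex}) gives $T/\lambda\le(\log V)'\le T/\lambda+M$. The derivative of $r(e^v)$ in $v$ therefore lies between $r/(T+Mr)$ and $r/T$. Averaging gives $\ell'\le\ell/T$. Moreover $\ell'(v)=r(e^v)-\ell(v)$, so $r(ue^v)\le2\ell(v)$ for $u\le1$. Averaging now gives the lower bound.

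\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

Let $\yv=\xv+\nv_\Sg$, where $\nv_\Sg\sim\CN(0,\Sg)$ is independent of $\xv$, and let $f$ be its density. The score is ${\bf g}=\partial\log f/\partial\bar\yv$, and the Fisher matrix is $\Jm(\Sg)=\EE{\bf g}{\bf g}^\h$. Put ${\bf S}=\EE\xv\xv^\h$. We use three standard facts.
\begin{itemize}
\item $\Jm$ is continuous for $\Sg\succ0$, and $dh(\yv)=\tr(\Jm\,d\Sg)$ (de Bruijn's identity \cite{PV}).
\item $\Sg\preceq\Jm^{-1}\preceq\Sg+{\bf S}$. This follows from ${\bf g}=-\Sg^{-1}\EE[\nv_\Sg|\yv]$ and $\EE{\bf g}\yv^\h=-\Id$.
\item The score ${\bf g}_\Dm$ of $\Dm\yv$ satisfies $\Dm^\h{\bf g}_\Dm=\EE[{\bf g}|\Dm\yv]$, by integration by parts. Hence its Fisher matrix satisfies $\Dm^\h\Jm_\Dm\Dm\preceq\Jm$.
\end{itemize}

Solve $\dot\Sg_t=\Jm(\Sg_t)^{-1}$ starting from $\Sg_0$. A solution exists for all $t\ge0$ by Peano's theorem, since it increases and the right side has linear growth. We have
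\[
0\preceq\frac d{dt}(e^{-t}\Sg_t)\preceq e^{-t}{\bf S},
\]
so $e^{-t}\Sg_t$ converges to some $\Cm\succeq\Sg_0$.

Let $\yv_t=\xv+\nv_{\Sg_t}$, and let $\Dm$ have $l$ rows. Then
\[
\frac d{dt}h(\Dm\yv_t)=\tr\big(\Jm^{-1/2}\Dm^\h\Jm_\Dm\Dm\Jm^{-1/2}\big)\le l,
\]
because the matrix has rank $l$ and is at most $\Id$. Equality holds for $\Dm=\Id$. Finally, $h(\Dm\yv_t)$ lies between $\log|\pi e\Dm\Sg_t\Dm^\h|$ and $\log|\pi e\Dm(\Sg_t+{\bf S})\Dm^\h|$. Hence $h(\Dm\yv_t)-lt$ is nonincreasing with limit $\log|\pi e\Dm\Cm\Dm^\h|$, and it is constant for $\Dm=\Id$. Taking $t=0$ proves the lemma.

\section{Proof of Theorem \ref{thm:loss}: Upper Bounds}\label{app:ach}

\subsection{Quantization error}

We first show that, for fixed $\rho\in(0,1]$,
\begin{equation}\label{quant}
\limsup\Lambda(\rho p)\le\ell(w+c),\qquad w=v+T\log\rho.
\end{equation}
Fix $\Hm_k$ and $\lambda$, and put $q=\rho p$. By Section \ref{sec:rvq} and Lemma \ref{lem:vol}(a), one codeword has metric at most $\lambda$ with probability $V(\lambda)q^{-T}|\Hm_k^\h\Hm_k|^{-m}$ once $q$ is large. The minimum in (\ref{metric}) thus converges in law to $r(e^wXY)$, where
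\[
X=\exp\big(m\log|\Hm_k^\h\Hm_k|-m\EE\log|\Hm_k^\h\Hm_k|\big)
\]
and $Y$ is an independent unit exponential variable.

The minimum is at most $q\|\Hm_k\|^2\min d^2$. By (\ref{ball}), $\Pr(\min d^2>x\mid\Hm_k)\le\exp(-2^BC_{MN}(x/N)^T)$. Since $2^B$ is of order $q^T$, the second moments are bounded, and $\Lambda(q)\to\EE r(e^wXY)$.

The function $x\mapsto r(x^T)$ is concave, so Jensen's inequality lets us replace $X$ by $e^{c_1}$, where $c_1=T\log\EE X^{1/T}$. Next write $Y=-\log(1-U)$ with $U$ uniform on $[0,1]$, and put $c_2=T\log\Gamma(2+1/T)$. The variables $x_1=Y^{1/T}$ and $x_2=(e^{c_2}U)^{1/T}$ have equal means. Since $Y/U$ increases with $U$, the difference $x_1-x_2$ changes sign once, from negative to positive, at a point where $x_2=x_*$. For any differentiable concave $f$,
\[
f(x_1)-f(x_2)\le f'(x_2)(x_1-x_2)\le f'(x_*)(x_1-x_2),
\]
and so $\EE f(x_1)\le\EE f(x_2)$. It follows that $\EE r(e^wXY)\le\ell(w+c_1+c_2)$.

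The determinant $|\Hm_k^\h\Hm_k|$ is a product of independent gamma variables of shapes $m+1,\dots,M$. Taylor's theorem for $\log\Gamma$ and the bound $\psi'(x)\le1/(x-\frac12)$ give
\begin{equation}\label{c1}
c_1\le\frac m2\psi'(m+1)\le\frac T{2T+1},\qquad c_2\le\psi(2)+\frac{\psi'(2)}{2T}.
\end{equation}
Here $\psi(2)<0.4228$ and $\psi'(2)<0.645$. Thus $c_1+c_2<0.985$ for $T=2$, and $c_1+c_2<1.031$ for $T\ge3$. For $T=1$ we have $c_1+c_2\le\frac13+\log2<1.031$. This proves (\ref{quant}).

\subsection{Dirty paper coding with a common layer}

Let $\Wm=[\Wm_1\cdots\Wm_K]$ collect the reported codewords, and put $\Am_k=\Hm_k^\h\Wm_k^\perp$. Take $\xv=\xv_c+\xv_p$ with independent $\xv_c\sim\CN(0,(1-\rho)p\Id)$ and $\xv_p\sim\CN(0,\rho p\Qm)$. Here $\Qm\succ0$ has trace $M$ and may depend on the indices.

Use superposition for $\xv_c$, and Marton coding \cite{Marton,EK} with auxiliaries $\uv_k=\Wm_k^\h\xv_p$. The private messages then achieve the sum of the terms $I(\uv_k;\yv_k|\xv_c)$, less the penalty $\sum_kh(\uv_k)-h(\uv_1,\dots,\uv_K)$, all conditioned on the states. The resulting sum rate is
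\begin{align}\label{marton}
R={}&R_c+\EE\log|\Wm^\h\Qm\Wm|\nonumber\\
&+\sum_k\EE\log\frac{|\Id+\rho p\Hm_k^\h\Qm\Hm_k|}{|\Wm_k^\h\Qm\Wm_k|\,|\Id+\rho p\Am_k\Sg_k\Am_k^\h|}.
\end{align}
Here $R_c=\min_kI(\xv_c;\yv_k|\Hm)$, and $\rho p\Sg_k$ is the covariance of $(\Wm_k^\perp)^\h\xv_p$ given $\uv_k$.

Causal feedback suffices for this rate. For fixed codebooks the index vector takes finitely many values and is known to all. We code for the parallel channels indexed by these values and multiplex the symbols as the values occur. Some fixed codebooks do at least as well as the average in (\ref{marton}), since $R_c$ does not depend on them in the two cases we use ($\Qm=\Id$ or $\rho=1$).

Take $\Qm=\Id$, so that the input is white and $\Sg_k=\Id$. The spans of the $\Wm_k$ are independent and isotropic, as are those of the $\Hm_k$. Therefore
\begin{equation}\label{gram}
\EE\log|\Wm^\h\Wm|=\EE\log|\Hm^\h\Hm|-K\EE\log|\Hm_k^\h\Hm_k|.
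\end{equation}
Since $R_c\to N\log(1/\rho)$, we get $R\ge C_0-m\log(1/\rho)-K\Lambda(\rho p)-o(1)$. With $b=T\log(1/\rho)$, the loss per user is at most $\ell(v+c-b)+b/M+o(1)$. Minimizing over $b$ gives $\Phi(v+c)$.

\subsection{Block diagonalization}

As in \cite{RJ}, $\Vm_k$ is isotropic and independent of $\Hm_k$. The useful signal therefore has the same law as with perfect CSIT, and
\[
\Delta_{\rm BD}\le\EE\log\Big|\Id+p\sum_{j\ne k}\Hm_k^\h\Vm_j\Vm_j^\h\Hm_k\Big|.
\]
Given $\Hm_k$ and $\Wm_k$, isotropy shows that $\sum_{j\ne k}\Vm_j\Vm_j^\h$ has mean $\Id-\Wm_k\Wm_k^\h$. Jensen's inequality gives $\Delta_{\rm BD}\le\Lambda(p)$. For the second inequality in (\ref{finite}), insert the chordally nearest codeword in (\ref{metric}). It has $\EE\|\Am_k\|_F^2=MD$, and Jensen's inequality applies again.

With a common layer, each private rate loses at most $N\log(1/\rho)+\Lambda(\rho p)$. The private streams reach user $k$ with covariance at most $\rho p(\Hm_k^\h\Hm_k+(K-1)\Am_k\Am_k^\h)$, and $\Am_k\to0$ in probability. By Fatou's lemma, the common rate is at least $N\log(1/\rho)-o(1)$. The loss per user is again at most $\Lambda(\rho p)+b/M+o(1)$.

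\section{Proof of Theorem \ref{thm:loss}: Lower Bound}\label{app:conv}

We prove a statement that also serves Theorem \ref{thm:tot}. Fix $v_0\in\mathbb R$, let $\theta=M\Phi'(v_0)\in(0,1]$, and define
\[
g(\theta)=\EE\sup_{\Qm\succ0,\ \tr\Qm=M}\Big[(1-\theta)\log|\Qm|+\frac\theta K\sum_k\log|\Ht_k^\h\Qm\Ht_k|\Big].
\]
We show that if $v(P,B)\to v$, then
\begin{equation}\label{conv}
\liminf\Delta_{\rm tot}\ge\Phi(v_0)+\frac\theta M(v-v_0)-\frac{g(\theta)}K,
\end{equation}
and that the same holds for $\Delta_{\rm unif}$ without the last term. The choice $v_0=v$ then gives (\ref{main}).

We may pass to a sequence of $P$ along which the loss is bounded. For each $P$, take a code of length $n$ with independent messages $\mu_k$ of rates $R_k$. Choose it so that $R=\sum R_k$ is within $o(1)$ of capacity and the Fano terms are $n\,o(1)$. All $O(\cdot)$ and $o(\cdot)$ terms refer to $P\to\infty$ and are uniform in $n$.

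Let $F$ collect all indices and shared randomness. Given $F$, the messages and inputs are independent of the channels. Put $\Qm_t=\EE[\xv_t\xv_t^\h|F]/p$. We write $\Eb$ for expectation combined with the average over $t=1,\dots,n$, so $\Eb\tr\Qm_t\le M$. Inside entropies and mutual informations, a signal without a time index denotes the whole sequence. These quantities are conditioned on $F$ and all channels unless stated otherwise.

\subsection{The quantization cells are small}

For each $j$, $I(\xv;\yv_j)\le n(N\log p+O(1))$. Since $R\ge M\log p-O(1)$, it follows that $R_k=N\log p+O(1)$ and $I(\xv;\yv_k|\mu_k)=nO(1)$.

In each block, draw a conditionally independent copy $\Hm_k'$ of $\Hm_k$ given $F$. Let $\yv_k'$ be the corresponding output, with fresh noise. Then $I(\xv;\yv_k'|\mu_k)=I(\xv;\yv_k|\mu_k)$, and
\[
I(\xv;\yv_k,\yv_k')\le nR_k+2I(\xv;\yv_k|\mu_k)\le n(N\log p+O(1)).
\]
All messages are decodable from all outputs. With $\yv_{-k}=(\yv_j)_{j\ne k}$, this gives
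\begin{equation}\label{loc1}
I(\xv;\yv_{-k}|\yv_k,\yv_k')\ge n(m\log p-O(1)).
\end{equation}

At time $t$, let $\Km$ be the covariance that $(\yv_1,\dots,\yv_K,\yv_k')$ would have under the input $\CN(0,p\Id)$. Let $\Km_k$ be its block for $(\yv_k,\yv_k')$. Subtract from $\yv_{-k}$ its linear prediction under $\Km$, and whiten by the Schur complement. The squared norm of the result is at most the quadratic form of $\Km^{-1}$ in all the outputs. Under the actual input, that form has mean at most $M+N+\tr\Qm_t$. The maximum entropy bound therefore gives
\begin{equation}\label{loc2}
\frac1nI(\xv;\yv_{-k}|\yv_k,\yv_k')\le\Eb\log\frac{|\Km|}{|\Km_k|}+O(1).
\end{equation}

Now $\Eb\log|\Km|\le M\log p+O(1)$. If $\Pm'$ is the projection onto the orthogonal complement of $\Hm_k'$, then
\begin{align*}
|\Km_k|&=|\Id+p\Hm_k'^\h\Hm_k'|\;\big|\Id+p\Hm_k^\h(\Id+p\Hm_k'\Hm_k'^\h)^{-1}\Hm_k\big|\\
&\ge|p\Hm_k'^\h\Hm_k'|\,\big(1+p\|\Pm'\Hm_k\|_F^2\big).
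\end{align*}
So (\ref{loc1}) and (\ref{loc2}) imply $\Eb\log(1+p\|\Pm'\Hm_k\|_F^2)=O(1)$.

For each block and each cell, fix a value of $\Hm_k'$ that does at least as well as the conditional average. Let $\Wm_k$ be an orthonormal basis for its span. Then $\Wm_k$ is determined by $F$, and $\Am_k=\Hm_k^\h\Wm_k^\perp$ satisfies
\[
\Eb\log(1+p\|\Am_k\|_F^2)=O(1).
\]
Call user $k$ \emph{accurate} in a block if $\|\Am_k\|_F^2\le p^{-3/4}$. By Markov's inequality, the average probability that this fails is $O(1/\log p)$.

\subsection{An auxiliary receiver}

Put $\Hh_k=\Wm_k\Wm_k^\h\Hm_k$ if user $k$ is accurate, and $\Hh_k=\Hm_k$ otherwise. In both cases $\|\Hm_k-\Hh_k\|_F^2\le p^{-3/4}$. Let $\Hh=[\Hh_1\cdots\Hh_K]$. Let $\Omega$ consist of $F$, all the $\Hh_k$ and all the accuracy indicators. Using fresh standard Gaussian noises, define
\[
\sv_k=\Hh_k^\h\xv+\sigma\tilde\nv_k,\qquad\sigma^2=p^{1/2},\qquad\sv=(\sv_1,\dots,\sv_K).
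\]
Given $\Omega$, the messages, $\xv$ and $\sv$ are independent of the channels. For these variables, conditioning on the channels is thus the same as conditioning on $\Omega$. Set
\begin{align*}
\alpha&=\tfrac1nh(\sv)-\EE\log|\pi ep\Hm^\h\Hm|,&
\beta_k&=\tfrac1nI(\mu_k;\sv|\sv_k),\\
\alpha_k&=\tfrac1nh(\sv_k)-\EE\log|\pi ep\Hm_k^\h\Hm_k|,&
L_k&=\tfrac1nh(\yv_k|\mu_k,\sv_k)-N\log\pi e.
\end{align*}
By the chain rule and Fano's inequality,
\begin{align*}
nR&\le I(\xv;\sv)+\sum_kH(\mu_k|\sv)\\
&\le h(\sv)-nM\log(\pi e\sigma^2)+\sum_k\big[I(\mu_k;\yv_k|\sv_k)-n\beta_k\big]+n\,o(1).
\end{align*}
Moreover,
\[
\tfrac1nh(\yv_k|\sv_k)\le\tfrac1nh(\yv_k-\sv_k)\le N\log\big(\pi e(\sigma^2+1+Mp^{1/4})\big)=N\log(\pi e\sigma^2)+o(1).
\]
The terms in $\sigma$ cancel, leaving
\begin{equation}\label{aux}
C_0-R\ge-\alpha+\sum_k(L_k+\beta_k)-o(1).
\end{equation}

\subsection{Residual interference}\label{sec:resid}

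We claim that
\begin{equation}\label{Lk}
L_k\ge\Phi(v_0)+\frac\theta M\big[v-v_0+N(\alpha-\alpha_k-\beta_k)\big]-o(1).
\end{equation}
Take $k=1$ and write $\Wm=\Wm_1$, $\Am=\Am_1$ and $\Gm=\Hm_1^\h\Wm$. Call a time \emph{good} if user 1 is accurate and $\|\Hh\|,\|\Hh^{-1}\|\le\log p$. This event $\Gc$ is determined by $\Omega$, and $\Eb1_\Gc\to1$. At good times we have, uniformly,
\begin{equation}\label{dets}
\log|\Hh^\h\Hh|=\log|\Hm^\h\Hm|+o(1),\qquad\log|\Gm\Gm^\h|=\log|\Hm_1^\h\Hm_1|+o(1).
\end{equation}
The log-determinants on the right have fixed integrable laws. Restricting them to $\Gc$ therefore changes their means by $o(1)$.

\emph{Reduction to Gaussian signals.} Let $\eta=1/\log p$. At good times define, with fresh noise $\nv'$,
\[
\ov=\big(\Hh_1^\h\xv+\sqrt{1-\eta}\,\nv',\ \sv_2,\dots,\sv_K\big),\qquad\Dm=\Hm_1^\h(\Hh^\h)^{-1}.
\]
Thus $\ov$ is $\Hh^\h\xv$ plus noise of covariance $\Sg_0={\rm diag}((1-\eta)\Id_N,\sigma^2\Id_m)$. Since $\Dm=[\Id\ \ 0]+(\Hm_1-\Hh_1)^\h(\Hh^\h)^{-1}$, for large $p$ we have
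\[
\|\Dm\Sg_0^{1/2}\|\le\sqrt{1-\eta}+p^{-1/8}\log p\le1.
\]
Given $\mu_1$, $\sv_1$ and the channels, the outputs $\yv_1$ at good times are therefore distributed as $\Dm\ov$ plus independent noise. Removing that noise can only lower their entropy. Each remaining time contributes at least $N\log\pi e$ to $h(\yv_1|\mu_1,\sv_1)$.

Let $U_t$ consist of $\Omega$, $\mu_1$, the whole sequence $\sv_1$, and $\ov$ at the good times before $t$. Apply Lemma \ref{lem:gauss} to the law of $\ov_t$ given $U_t$, and call the resulting matrix $\Cm$. The chain rule, with further conditioning on $U_t$, gives
\begin{equation}\label{L1}
L_1\ge\Eb\big[1_\Gc\log|\Dm\Cm\Dm^\h|\big].
\end{equation}
Given $\Omega$, the pair $(U_t,\ov_t)$ is independent of $\Am$, and hence so is $\Cm$. This holds for any block length.

\emph{Averaging over a cell.} Let $\Theta$ be the matrix with block rows $\Gm\Wm^\h$ and $(\Wm^\perp)^\h$, so that $\Hm_1^\h=[\Id\ \ \Am]\Theta$. Put $\Cm'=\Theta(\Hh^\h)^{-1}\Cm\Hh^{-1}\Theta^\h$. Completing the square gives
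\[
\Dm\Cm\Dm^\h=[\Id\ \ \Am]\,\Cm'\,[\Id\ \ \Am]^\h=\Rm+(\Am-\Am_0)\Sg(\Am-\Am_0)^\h.
\]
Here $\Sg$ is the lower right block of $\Cm'$, $\Rm$ is its Schur complement, and $\Am_0$ depends only on $\Cm'$. We have
\begin{equation}\label{Cprime}
|\Rm||\Sg|=|\Cm'|=|\Cm|\,|\Gm\Gm^\h|/|\Hh^\h\Hh|.
\end{equation}
The first block column of $\Theta^{-1}$ is $\Wm\Gm^{-1}$, so $\Rm^{-1}=(\Hh^\h\Wm\Gm^{-1})^\h\Cm^{-1}(\Hh^\h\Wm\Gm^{-1})$. The top block of $\Hh^\h\Wm\Gm^{-1}$ is $\Id$, and the rest has norm at most $(\log p)^2$. From $\Cm\succeq\Sg_0$ we get
\[
\Rm^{-1}\preceq\big[(1-\eta)^{-1}+\sigma^{-2}(\log p)^4\big]\Id.
\]
Thus $\log|\Rm|\ge-o(1)$ uniformly.

Let $\varphi$ be the standard Gaussian density on $\CC^{N\times N}$. Let $f(F_1,\Gm)$ be the joint sub-probability density of $(F_1,\Gm)$ on the event that user 1 is accurate. On each cell the map $\Hm_1\mapsto(\Gm,\Am)$ is an isometry, so the joint density of $(F_1,\Gm,\Am)$ is at most $\varphi(\Gm)\pi^{-T}$. Given $\Omega$, the $\nu$-density of $\Am$ is therefore at most $e^{-z}$, where
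\[
z=\log\frac{f(F_1,\Gm)\prod_ia_i}{\varphi(\Gm)}.
\]
Given $U_t$, the matrix $\Em=\Rm^{-1/2}(\Am-\Am_0)\Sg^{1/2}$ then has $\nu$-density at most $e^{-w}$, where
\[
w=z+N\log|\Sg|-m\log|\Rm|=z+N\log|\Cm'|-M\log|\Rm|.
\]
By Lemma \ref{lem:vol}(a), the $u$-quantile of $\log|\Id+\Em\Em^\h|$ is at least $r(ue^w)$. Consequently
\begin{equation}\label{cell}
\EE\big[\log|\Dm\Cm\Dm^\h|\ \big|\ U_t\big]\ge\log|\Rm|+\ell(w)\ge\Phi(z+N\log|\Cm'|)-o(1).
\end{equation}
The last step takes $b=M\max(\log|\Rm|,0)$ in the definition of $\Phi$.

\emph{The mean of $z$.} The function $\tilde\varphi(\Gm)=|\Gm\Gm^\h|^m\varphi(\Gm)/\prod_ia_i$ is a probability density, since $\prod_{i=1}^N\Gamma(i+m)/\Gamma(i)=\prod_ia_i$. Write
\[
z=\iota+m\log|\Gm\Gm^\h|-B\log2,\qquad\iota=\log\frac{f(F_1,\Gm)}{2^{-B}\tilde\varphi(\Gm)}.
\]
There are at most $2^B$ indices, so $\Eb[1_\Gc e^{-\iota}]\le1$. As $\iota\ge1-e^{-\iota}$, we get $\Eb[1_\Gc\iota]\ge-o(1)$. With (\ref{dets}), this gives
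\begin{equation}\label{zmean}
\Eb\big[1_\Gc(z+T\log p)\big]\ge v-o(1).
\end{equation}

\emph{The mean of $\log|\Cm'|$.} Let $\sv_{-1}=(\sv_2,\dots,\sv_K)$, and let the subscript $\Gc$ restrict a sequence to the good times. By Lemma \ref{lem:gauss} and the chain rule,
\begin{align}\label{Cmean}
\Eb\big[1_\Gc\log|\pi e\Cm|\big]&=\tfrac1nh(\ov_\Gc|\mu_1,\sv_1)\nonumber\\
&\ge\tfrac1nh(\sv_{-1,\Gc}|\mu_1,\sv_1)+N\log(\pi e(1-\eta))\,\Eb1_\Gc.
\end{align}
By definition,
\[
\tfrac1nh(\sv_{-1}|\mu_1,\sv_1)=\alpha-\alpha_1-\beta_1+m\log(\pi ep)+\EE\log\frac{|\Hm^\h\Hm|}{|\Hm_1^\h\Hm_1|}.
\]
At any time, the entropy of $\sv_{-1,t}$ for given channels is at most
\[
m\log(\pi ep)+m\log(1+\|\Hm\|_F^2)+m\log(1+\tr\Qm_t).
\]
The last two terms have bounded second moments under $\Eb$. The times that are not good therefore account for at most $(1-\Eb1_\Gc)\,m\log(\pi ep)+o(1)$ of $\frac1nh(\sv_{-1}|\mu_1,\sv_1)$. Substituting in (\ref{Cmean}), and using (\ref{dets}) and (\ref{Cprime}), we obtain
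\begin{equation}\label{Cpmean}
\Eb\big[1_\Gc(\log|\Cm'|-m\log p)\big]\ge\alpha-\alpha_1-\beta_1-o(1).
\end{equation}

Now bound $\Phi$ in (\ref{cell}) from below by its tangent at $v_0$. Then (\ref{L1}), (\ref{zmean}) and (\ref{Cpmean}) give (\ref{Lk}). The terms in $\log p$ cancel because $T=Nm$.

\subsection{The power constraint}

Insert (\ref{Lk}) in (\ref{aux}). Each $\beta_k\ge0$ has coefficient $1-\theta/K>0$ and can be dropped. This gives
\begin{equation}\label{almost}
\frac{C_0-R}K\ge\Phi(v_0)+\frac\theta M(v-v_0)-\frac1K\Big[(1-\theta)\alpha+\frac\theta K\sum_k\alpha_k\Big]-o(1).
\end{equation}
With $\epsilon=Kp^{-1/4}$, we have
\[
\Hh^\h\Qm_t\Hh\preceq(1+\epsilon)\Hm^\h\Qm_t\Hm+(1+1/\epsilon)Kp^{-3/4}(\tr\Qm_t)\Id.
\]
The covariance of $\sv_t$ is thus at most $(1+\epsilon)p\Hm^\h\Qm_t'\Hm$, where
\[
\Qm_t'=\Qm_t+p^{-1/2}(1+\tr\Qm_t)(\Hm\Hm^\h)^{-1}.
\]
Hence $\alpha\le\Eb\log|\Qm_t'|+o(1)$ and $\alpha_k\le\Eb\log|\Ht_k^\h\Qm_t'\Ht_k|+o(1)$.

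For any orthogonal projection $\Pm$,
\[
\tr(\Pm\Qm_t')\le\big[\tr(\Pm\Qm_t)+p^{-1/4}(1+\tr\Qm_t)\big]\big[1+p^{-1/4}\tr(\Hm\Hm^\h)^{-1}\big].
\]
The logarithm of the last factor has mean $o(1)$, by dominated convergence. With $\Pm=\Id$, Jensen's inequality gives $\Eb\log(\tr\Qm_t'/M)\le o(1)$. Rescaling $\Qm_t'$ to trace $M$ shows that the bracket in (\ref{almost}) is at most $g(\theta)+o(1)$. This proves (\ref{conv}).

The same estimate and the arithmetic-geometric mean inequality give $\alpha\le o(1)$. Under uniform power, $\Eb\tr(\Ht_k\Ht_k^\h\Qm_t)\le N$, so the choice $\Pm=\Ht_k\Ht_k^\h$ also gives $\alpha_k\le o(1)$. The bracket is then at most $o(1)$, as required.

\section{Proof of Theorem \ref{thm:tot}}\label{app:tot}

Take $v_0=\Phi^{-1}(\gamma)$ in (\ref{conv}). As in the proof of Theorem \ref{thm:bits},
\[
(B^*-B_{\rm tot})\log2\le Ng(\theta)/\theta+o(1).
\]
Let $\Ht=[\Ht_1\cdots\Ht_K]$ and $\Pm=\Ht\Ht^\h$. This is a sum of $K$ independent isotropic projections, so $0\preceq\Pm\preceq K\Id$, $\tr\Pm=M$ and $\EE\tr(\Pm-\Id)^2=m$.

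\emph{Proof of (\ref{tot1}).} The upper bound follows from the scheme of Theorem \ref{thm:bits}. For the lower bound, concavity of the logarithm gives $g(\theta)\le\theta N\EE\log\|\Ht\|^2$, and $\|\Ht\|^2\le K$.

The polar factors of $\Hm_k$ are independent, so $\EE[\Hm|\Ht]=\omega\Ht$, where $\omega$ is the mean singular value of $\Hm_k$. A randomly chosen singular value has second and fourth moments $M$ and $M(M+N)$. H\"older's inequality gives $\omega^2\ge M^2/(M+N)$. A real standard Gaussian $M\times M$ matrix has expected norm at most $2\sqrt M$ \cite{DS}, so $\EE\|\Hm\|\le\sqrt{8M}$. By Jensen's inequality, $(\EE\|\Ht\|)^2\le8(1+1/K)$, which is at most 9 for $K\ge8$. Hence $\EE\log\|\Ht\|^2\le\log\min(K,9)$.

\emph{Lower bound in (\ref{tot2}).} By (\ref{slope}), $\theta\le M\gamma/T\le2\gamma/N\le1/4$. Put ${\bf Y}=\Id-\frac\theta{K(1-\theta)}(\Pm-\Id)\succ0$. If $\tr\Qm=M$, then
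\[
\log|\Qm|\le\tr(\Qm{\bf Y})-M-\log|{\bf Y}|,\qquad\sum_k\log|\Ht_k^\h\Qm\Ht_k|\le\tr(\Qm(\Pm-\Id)).
\]
The traces cancel in the definition of $g$. Using $-\log(1-x)\le x+x^2/(2(1-x_0))$ for $x\le x_0=\theta/(1-\theta)$, we find
\[
g(\theta)\le-(1-\theta)\EE\log|{\bf Y}|\le\frac{\theta^2m}{2K^2(1-2\theta)}.
\]
Therefore
\[
\frac{Ng(\theta)}\theta\le\frac{N\gamma}{2K}(1+4\theta)\le\frac{N\gamma}{2K}+\frac{4\gamma^2}K.
\]

\emph{Upper bound in (\ref{tot2}).} Use (\ref{marton}) with $\rho=1$ and
\[
\Qm=(1-\epsilon)\Id+\epsilon\Wm\Wm^\h,\qquad\epsilon=\gamma/m\le1/8.
\]
The users quantize with $q=(1-\epsilon/K)p$. We have $\Sg_k\preceq(\Wm_k^\perp)^\h\Qm\Wm_k^\perp$, and the latter has mean $(1-\epsilon/K)\Id$ given $(\Hm_k,\Wm_k)$. Each interference term in (\ref{marton}) is thus at most $\Lambda(q)$.

The eigenvalues of $\Qm$ lie in $[1-\epsilon,K]$, and the chordal error tends to zero in probability. Hence $\EE\log(|\Ht_k^\h\Qm\Ht_k|/|\Wm_k^\h\Qm\Wm_k|)\to0$. Since $\Wm\Wm^\h$ has the law of $\Pm$,
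\[
-\frac1K\EE\log|\Qm|\le\delta:=\frac{\epsilon^2m}{2K(1-\epsilon)}.
\]
By (\ref{quant}) and (\ref{gram}), $\limsup\Delta_{\rm tot}\le\ell(v+c-N\gamma/K)+\delta$.

As $\theta<1$, we have $\ell^{-1}(\gamma)=\Phi^{-1}(\gamma)$. Lemma \ref{lem:vol}(c) gives
\begin{align*}
\ell^{-1}(\gamma)-\ell^{-1}(\gamma-\delta)&\le\frac{T\delta}{\gamma-\delta}+2M\delta\\
&\le\frac{N\gamma}{2K(1-5\epsilon/4)}+\frac{16\gamma^2}{7K}\le\frac{N\gamma}{2K}+\frac{4\gamma^2}K.
\end{align*}
The limiting loss is therefore below $\gamma$ whenever $v+c<\Phi^{-1}(\gamma)+N\gamma/(2K)-4\gamma^2/K$. Since $c<1.5\log2$, the bound follows.

\section{Proof of Theorem \ref{thm:wide}}\label{app:wide}

\emph{Converse.} Fix $J$ and $s\ge M$. Follow Appendix \ref{app:conv}, letting $t$ run over the uses of all sub-channels. Each cell now has one matrix $\Wm_k$ per sub-channel. Call a user accurate, or a block good, when the condition holds on all $J$ sub-channels.

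Given $\Omega$, the joint density of $(\Am^{(1)},\dots,\Am^{(J)})$ is at most $e^{-z}$, with $z$ defined from the product densities. The argument for (\ref{zmean}) gives that inequality with $z/J$ in place of $z$. Let $z_j$ be the entropy of $\Am^{(j)}$ relative to $\nu$, for the given value of $\Omega$. Subadditivity of entropy gives $\sum_jz_j\ge z$.

On sub-channel $j$, the matrix $\Em$ has entropy $z_j+N\log|\Cm'|-M\log|\Rm|$ relative to $\nu$. By Gibbs' inequality and Lemma \ref{lem:vol}(a), this is at most $s\EE\log|\Id+\Em\Em^\h|+\log Z(s)$. Since $s\ge M$ and $\log|\Rm|\ge-o(1)$, we may replace (\ref{cell}) by
\[
\EE\big[\log|\Dm\Cm\Dm^\h|\ \big|\ U_t\big]\ge\frac{z_j+N\log|\Cm'|-\log Z(s)}s-o(1).
\]
This affine bound plays the role of the tangent, with $\theta=M/s$. The rest of the proof is unchanged and gives $\liminf\Delta_{\rm unif}\ge(v-\log Z(s))/s$. For the minimizing $s$ in (\ref{vo}), this exceeds $\gamma$ when $v>v^\circ(\gamma)$.

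\emph{Achievability.} Let each codeword be a $J$-tuple of independent isotropic subspaces, and sum the metric (\ref{metric}) over the sub-channels. The volume function $V_J$ of the summed metric is (\ref{V}) with each $a_i$ repeated $J$ times. Its inverse $r_J$ satisfies Lemma \ref{lem:vol}(b) with $JT$ in place of $T$.

Repeat Appendix \ref{app:ach} with $X$ a product of $J$ independent factors. The Taylor estimate in (\ref{c1}) gives $JT\log\EE X^{1/(JT)}\le1/2$, and $\EE Y^{1/(JT)}\le1$. Jensen's inequality then gives, for each $b\ge0$,
\begin{equation}\label{wide}
\limsup_{P\to\infty}\Delta_{\rm unif}\le\frac1Jr_J\big(e^{J(v-b)+1/2}\big)+\frac bM.
\end{equation}

Let $s$ attain (\ref{vo}), and put $\gamma_s=\sum_i(s-a_i)^{-1}$. Then $\gamma\ge\gamma_s$, with equality unless $s=M$. The measure $e^{-s\lambda}dV_J(\lambda)/Z(s)^J$ is the law of a sum of $J$ i.i.d.\ variables of mean $\gamma_s$. For fixed $\delta>0$ and large $J$, the law of large numbers gives
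\[
V_J(J(\gamma_s+\delta))\ge\tfrac12Z(s)^Je^{sJ(\gamma_s-\delta)}.
\]
Take $b=s(\gamma-\gamma_s)$ and $v=v^\circ(\gamma)-2s\delta$. For large $J$, the right side of (\ref{wide}) is then at most $\gamma+\delta$. Apply this with $\gamma-2\delta$ in place of $\gamma$ and let $\delta\to0$. The function $v^\circ$ is continuous and the minimizer $s$ stays bounded, so the theorem follows.

\end{document}
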